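\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RT}{\operatorname{Re}}
\newcommand{\IT}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
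\DeclareMathOperator{\PCE}{PCE}
\newcommand{\step}[1]{\medskip\noindent Step #1.}

\begin{document}

\title[Stable dark solitons in the Lugiato-Lefever model]{Stable dark solitons and dark frequency combs in the Lugiato-Lefever model with constant pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Lugiato-Lefever equation $\iu a_\tau=(\zeta-\iu)a-da_{xx}-|a|^2a+\iu f$ with normal dispersion $d<0$ and a constant pump $f$. Whether it supports frequency combs made of dark solitons has been an open problem. We construct such combs for $f=F\sqrt\zeta$, every $F>1$ and all large detunings $\zeta$, together with the solitary dark pulse which is their long-period limit. Each pulse is a pair of black solitons bound by a slowly varying phase. The phase is governed by the power flux, and the positions of the solitons are selected by a solvability condition. We prove that the pulse and the combs are asymptotically stable up to translation, and that for fixed period and large detuning the combs are diffusively spectrally stable. As a consequence, the upper bound $1/4$ for the internal conversion efficiency is sharp among stable states for every $d<0$.
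\end{abstract}

\maketitle

\section{Introduction}

Kerr microresonators with normal dispersion can emit frequency combs whose intracavity field is a dark pulse, that is, a dip in a bright background \cite{Xue2015}. These combs are of practical interest because they convert a much larger share of the pump power than combs made of bright solitons \cite{Xue2017}. The standard model is the Lugiato-Lefever equation (LLE) \cite{LL}
\begin{equation}\label{LLE}
\iu a_\tau=(\zeta-\iu)a-da_{xx}-|a|^2a+\iu f .
\end{equation}
Here $a(\tau,x)$ is the field, $\zeta$ the detuning and $f>0$ the constant amplitude of the pump. The dispersion is anomalous for $d>0$ and normal for $d<0$. In a ring resonator $a$ is $2\pi$-periodic in $x$, whereas single pulses are studied for $x\in\R$.

For $d>0$ soliton combs are well understood. Their existence and stability are proved in \cite{HSS,SS,BdR25}, and the stability of a single bright soliton in \cite{Bengel}. For $d<0$ dark solitons have been explored numerically and by formal expansions, e.g.\ in \cite{GBCC,PR}. The rigorous results provide solutions close to constant states \cite{Godey,DH} and global branches of periodic solutions \cite{MR}, without information on the shape of the large solutions. The closest work is due to Bengel and de Rijk \cite{BdR26}. They obtain dark pulses and dark combs from pairs of black solitons when the pump is a periodic function of $x$ for which a Melnikov integral has a simple zero. This hypothesis excludes constant pumps, and the stability of the dark pulses is left open. In the introduction of \cite{BdR26} the construction of soliton-based combs for normal dispersion and constant forcing is stated as an open problem. In this paper we solve this problem, and we show that the solutions are stable.

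Our approach rests on two ideas which Gasmi, Jahnke, Kirn and Reichel \cite{GJKR} used for resonators with two pumped modes. The first is the balance law for the flux $\IT(\bar u u')$ of a stationary solution $u$. It contains neither the detuning nor the Kerr term, and it underlies the a-priori bounds in \cite[Section 4]{GJKR}. The second is to treat the shift of a profile as the unknown parameter. In the presence of a non-constant pump $e$ the shift is then selected by a solvability condition $\IT\int e\,\overline{\phi^*}=0$, with $\phi^*$ in the adjoint kernel, and by a transversality condition \cite[Section 2.2]{GJKR}. For a constant pump the second idea seems to be void. Our observation is that, at large detuning, the flux generates the required non-constant pump. It drives a phase $\theta$ which varies slowly compared with the width of a black soliton, and after this phase is factored out the soliton sees the pump $f\eu^{-\iu\theta}$. The flux enters a second time in the stability proof, where the signs of its derivative at the symmetry points decide the Morse index.

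Section~\ref{sec:main} contains the statements and Section~\ref{sec:illustration} an informal account of the mechanism. The proofs follow in Section~\ref{sec:existence} (existence), Section~\ref{sec:form} (bounds for the linearized operator) and Section~\ref{sec:stability} (stability). The passage from spectral to nonlinear stability is carried out in the appendix.

\section{Main Results}\label{sec:main}

The results are of three kinds.
\begin{itemize}
\item Theorem~\ref{thm:existence} gives a dark pulse on the line and dark combs with arbitrarily long periods.
\item Theorems~\ref{thm:stability} and \ref{thm:bloch} establish their stability.
\item Corollaries~\ref{cor:ring} and \ref{cor:efficiency} draw the consequences for the ring resonator.
\end{itemize}
Let $d<0$ and $\zeta>0$. We substitute
\begin{equation}\label{scaling}
\zeta=\frac{2}{\eps^2},\qquad f=F\sqrt\zeta,\qquad a(\tau,x)=\sqrt\zeta\,U(\tau,y),\qquad y=\frac{x}{\sqrt{|d|}},
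\end{equation}
and obtain from \eqref{LLE}
\begin{equation}\label{PDE}
\iu U_\tau=\cE(U):=U''+\frac{2}{\eps^2}(1-|U|^2)U-\iu(U-F),
\end{equation}
where $'=\partial_y$. Up to a rescaling, small $\eps$ corresponds to weak damping and weak forcing of the defocusing Schr\"odinger equation, whose black soliton is $\tanh(y/\eps)$. For a solution of $\cE(w)=0$ the balance law of \cite{GJKR} reads
\begin{equation}\label{flux}
J:=\IT(\bar w w'),\qquad J'=|w|^2-F\RT w .
\end{equation}

We fix $F>1$ and $\ell_0>0$ and put $\theta_*=\arccos(1/F)$. The half-period is denoted by $\ell\in[\ell_0,\infty]$. If $\ell<\infty$ we set $I=[0,\ell]$ and $\partial I=\{0,\ell\}$, and if $\ell=\infty$ we set $I=[0,\infty)$ and $\partial I=\{0\}$. Unless stated otherwise, the positive constants $c,C$, the constants in $O(\cdot)$ and the required smallness of $\eps$ depend only on $F$ and $\ell_0$. We write $u\cdot v=\RT(u\bar v)$ for $u,v\in\C$ and $\|\cdot\|_p$ for the $L^p$-norm.

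\subsection{Dark pulses and dark combs}

The limiting phase is an orbit of an oscillator with a V-shaped potential.

\begin{Lemma}\label{lem:Theta}
For every $\ell\in[\ell_0,\infty]$ there are $\Theta\in C^1(I)$ and $X_0\in(0,\ell)$ with
\begin{equation}\label{Theta}
\Theta''=1-F\sign(y-X_0)\cos\Theta\quad(y\ne X_0),\qquad \Theta(X_0)=0,\qquad \Theta'|_{\partial I}=0,
\end{equation}
such that $|\Theta|<\theta_*$ and $\Theta'>0$ on $(0,\ell)$. We have $\Theta''(0)\ge2$. Moreover $\Theta''(\ell)<0$ if $\ell<\infty$, and $\Theta(\infty)=\theta_*$ if $\ell=\infty$. Finally,
\begin{equation}\label{Thetabounds}
c\le X_0\le C,\qquad \ell-X_0\ge c,\qquad |\sin\Theta(y)|\ge c\min\{1,|y-X_0|\}.
\end{equation}
\end{Lemma}

\begin{proof}
Consider $\Theta''=-P'(\Theta)$ with $P(t)=F|\sin t|-t$. We have $-1-F\le P'\le-2$ on $[-\theta_*,0)$, $P'>0$ on $(0,\theta_*)$, $P'(\theta_*)=0$ and $P(-\theta_*)>P(\theta_*)$. Let $m_*=\sqrt{2P(\theta_*)}$ and follow the orbit which crosses zero with slope $m\in(0,m_*]$. Backwards it reaches a turning point in $(-\theta_*,0)$ after a time $X_0\in[m/(1+F),m/2]$. Forwards it reaches a turning point in $(0,\theta_*)$ if $m<m_*$, and it tends to $\theta_*$ if $m=m_*$. The total time is continuous in $m\in(0,m_*)$. It tends to $0$ as $m\to0$, because $P'(0+)=F-1>0$, and to $\infty$ as $m\to m_*$. Hence it equals $\ell$ for some $m$, and $\ell\ge\ell_0$ forces $m\ge c$. Since $|\Theta''|\le1+F$, we have $\Theta'\ge m/2$ for $|y-X_0|\le m/(2+2F)$. This gives \eqref{Thetabounds}.
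\end{proof}

For each $\ell$ we fix such a function $\Theta$ and write $m=\Theta'(X_0)$.

\begin{Theorem}\label{thm:existence}
There is $\eps_0=\eps_0(F,\ell_0)>0$ such that for all $\eps\in(0,\eps_0)$ and all $\ell\in[\ell_0,\infty]$ the equation $\cE(w)=0$ has a smooth even solution $w:\R\to\C$ with the following properties:
\begin{itemize}
\item[(i)] there is $X=X_0+O(\eps)$ such that, uniformly on $I$,
$$
w(y)=\tanh\Bigl(\frac{y-X}{\eps}\Bigr)\eu^{\iu\Theta(y)}+O(\eps),\qquad J(y)=\Theta'(y)+O(\eps),
$$
\item[(ii)] if $\ell<\infty$, then $w$ is $2\ell$-periodic,
\item[(iii)] if $\ell=\infty$, then $w$ converges exponentially as $|y|\to\infty$ to a constant solution $w_\infty=\eu^{\iu\theta_*}+O(\eps)$.
\end{itemize}
\end{Theorem}

Thus each period, or the whole line, carries two black solitons located at $\pm X$.

\subsection{Stability}

Put $V=2\eps^{-2}(1-|w|^2)$ and
$$
\cL v=-v''-Vv+4\eps^{-2}(w\cdot v)\,w .
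$$
The linearization of \eqref{PDE} at $w$ is $v_\tau=\iu\cL v-v$. When we speak of spectra we identify $\C$ with $\R^2$, write $\cI$ for the real matrix representing multiplication by $\iu$, and let
$$
\cA=\cI\cL
$$
act on $\C^2$-valued functions. Let $\Omega=(-\ell,\ell)$. For $\ell<\infty$ and $\kappa\in[-\pi,\pi]$ we denote by $H^j_\kappa$ the space of $H^j_{\rm loc}$-functions with $v(y+2\ell)=\eu^{\iu\kappa}v(y)$, and by $\cA_\kappa$ the operator $\cA$ in $L^2(\Omega)$ with domain $H^2_\kappa$. For $\ell=\infty$ we only allow $\kappa=0$ and set $H^j_0=H^j(\R)$.

\begin{Definition}\label{def:stable}
Let $\mathcal D$ be $\R$ or a circle. We call $w$ asymptotically stable on $\mathcal D$ with rate $\gamma>0$ if there is $K>0$ with the following property. For every sufficiently small $v_0\in H^1(\mathcal D)$ the solution of \eqref{PDE} with $U(0)=w+v_0$ is global, and for some $s_\infty\in\R$
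$$
|s_\infty|+\eu^{\gamma\tau}\|U(\tau)-w(\cdot-s_\infty)\|_{H^1(\mathcal D)}\le K\|v_0\|_{H^1(\mathcal D)}\qquad(\tau\ge0).
$$
\end{Definition}

\begin{Theorem}\label{thm:stability}
After decreasing $\eps_0(F,\ell_0)$, all solutions from Theorem~\ref{thm:existence} satisfy
$$
\spec(\cA_0-1)\subset\{0,-2\}\cup(-1+\iu\R),
$$
and $0$ is an algebraically simple eigenvalue with eigenfunction $w'$. The solution $w$ is asymptotically stable with every rate $\gamma\in(0,1)$, on $\R$ if $\ell=\infty$ and on $\R/2\ell\Z$ if $\ell<\infty$.
\end{Theorem}

\begin{Theorem}\label{thm:bloch}
For every $\ell\in[\ell_0,\infty)$ there is $\eps_1\in(0,\eps_0]$, depending also on $\ell$, such that for each $\eps\in(0,\eps_1)$ there is $\delta>0$ with
$$
\spec(\cA_\kappa-1)\subset\{\lambda\in\C:\RT\lambda\le-\delta\kappa^2\}\qquad\text{for all }\kappa\in[-\pi,\pi].
$$
Moreover, for every $N\in\N$ the solution $w$ is asymptotically stable on $\R/2N\ell\Z$ with some positive rate.
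\end{Theorem}

\subsection{Consequences for the ring resonator}

Choosing $\ell=\pi/(N\sqrt{|d|})$ and undoing \eqref{scaling} we obtain the following statement.

\begin{Corollary}\label{cor:ring}
Let $d<0$, $F>1$ and $N\in\N$. For all sufficiently large $\zeta$ and $f=F\sqrt\zeta$, equation \eqref{LLE} on $\R/2\pi\Z$ has the asymptotically stable stationary solution $u(x)=\sqrt\zeta\,w(x/\sqrt{|d|})$, which contains $2N$ black solitons. For $N=1$ and any $d_0>0$, one threshold for $\zeta$ serves for all $d\in[-d_0,0)$.
\end{Corollary}

The internal power conversion efficiency of a stationary solution $u=\sum_{k\in\Z}\hat u_k\eu^{\iu kx}$ is $\PCE(u)=f^{-2}\sum_{k\ne0}|\hat u_k|^2$. Its upper bound $1/4$ is known in optics, cf.\ \cite{Yu}. We show that stability does not lower this bound.

\begin{Corollary}\label{cor:efficiency}
Fix $d<0$. The supremum of $\PCE(u)$ over all $\zeta,f>0$ and all asymptotically stable stationary solutions $u$ of \eqref{LLE} on $\R/2\pi\Z$ equals $1/4$.
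\end{Corollary}

\begin{Remark}
($\alpha$) The threshold $F=1$ cannot be lowered. By \eqref{flux} the mean of $|w|^2$ over a period is at most $F^2$, cf.\ \cite[Section 4]{GJKR}, while for a profile as in Theorem~\ref{thm:existence} it tends to $1$. \\
($\beta$) The spectral assertions of Theorems~\ref{thm:stability} and \ref{thm:bloch} amount to diffusive spectral stability. This is the hypothesis of the nonlinear stability theorem for localized perturbations in \cite{HJPR}. \\
($\gamma$) Our threshold for $\zeta$ is not explicit. We make no claim about moderate detunings, for which collapsed snaking and oscillatory instabilities are seen in the computations of \cite{PR}.
\end{Remark}

\section{Illustration of the Analytical Results}\label{sec:illustration}

This section is informal and is not used in the proofs. Away from layers of width $\eps$, the large coefficient in \eqref{PDE} forces $w\approx\pm\eu^{\iu\theta}$, and the sign changes across each black soliton. Then $J\approx\theta'$, and \eqref{flux} turns into $\theta''=1\mp F\cos\theta$. Since $J'$ is bounded, $\theta'$ does not jump at a soliton. A soliton $q=\tanh((y-X)/\eps)$ feels the pump $e=F\eu^{-\iu\theta}$, and its adjoint kernel is spanned by $\phi^*=q'$. The condition $\IT\int e\,\overline{\phi^*}=0$ therefore becomes $\sin\theta(X)=0$. Letting the sign change exactly at the zeros of $\theta$ gives \eqref{Theta}.

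For example, let $F=\sqrt2$ and $\ell=\infty$. Then $\theta_*=\pi/4$ and $m^2=2-\pi/2$. The background intensity $|u|^2$ is close to $\zeta$, while at the bottom of the two dips it is close to $2m^2=4-\pi$.

The two solitons sit at a maximum of their effective interaction energy. This is the stable position, because a dark soliton behaves like a particle of negative mass, cf.\ \cite{PK}. Their distance oscillates with a frequency of order $\eps^{-1/2}$, whereas the waves on the background have frequencies of order at least $\eps^{-1}$. So no resonance occurs, and the proof exploits this gap through the intermediate frequency $\eps^{-3/4}$. Bound pairs of dark solitons have been observed in the related setting of driven polariton fluids \cite{Maitre}.

\section{Proof of existence (Theorem~\ref{thm:existence})}\label{sec:existence}

Let $G(y,t)$ be the Green's function of $-\partial_y^2+F|\sin\Theta|$ on $I$ with Neumann conditions. The second estimate in the next lemma is our transversality condition.

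\begin{Lemma}\label{lem:green}
We have $G>0$, $G+|\partial_yG|\le C\eu^{-c|y-t|}$ and
$$
\gamma_0:=2FG(X_0,X_0)-m\ge c .
$$
\end{Lemma}

\begin{proof}
By \eqref{Thetabounds} the quadratic form of the operator is equivalent to the squared $H^1(I)$-norm, uniformly in $\ell$. Hence $c\le G(t,t)\le C$. The function $G(\cdot,t)$ is positive, convex on both sides of $t$ and maximal at $t$. The potential is at least $c$ for $|y-X_0|\ge1$, so the exponential bound for $G$ follows by comparison. The bound for $\partial_yG$ follows by integrating the equation from the ends of $I$. Comparison also gives $G(X_0,X_0)\le\cosh(\sqrt FX_0)G(0,X_0)$.

Differentiating \eqref{Theta} we find $-\Theta'''+F|\sin\Theta|\Theta'=2F\delta_{X_0}$. Testing with $G(\cdot,X_0)$ yields
$$
\gamma_0=\Theta''(0)G(0,X_0)-\Theta''(\ell)G(\ell,X_0)\ge2G(0,X_0)\ge c,
$$
where the term at $\ell$ is absent if $\ell=\infty$.
\end{proof}

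\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The shift $X$ with $|X-X_0|\le\sqrt\eps$ is a free parameter until Step 5. We abbreviate
$$
z=\frac{y-X}{\eps},\qquad q=\tanh z,\qquad S=1-q^2=\eps q',\qquad \sigma=\sign(y-X_0)
$$
and look for a solution on $I$ with $w'|_{\partial I}=0$ of the form
\begin{equation}\label{ansatz}
w=(q+\eps^2\alpha+\iu\eps\beta)\,\eu^{\iu\theta}
\end{equation}
with real functions $\alpha,\beta,\theta$. Then
\begin{equation}\label{W}
V-\theta'^2=2\eps^{-2}S-W,\qquad W:=\theta'^2+4q\alpha+2\beta^2+2\eps^2\alpha^2 .
\end{equation}
Using $\eps^2q''=-2Sq$ we compute $\eu^{-\iu\theta}\cE(w)=E_1+\iu E_2$ with
\begin{align}
E_1&=\eps^2\alpha''+2S\alpha-W(q+\eps^2\alpha)+F\sin\theta-\eps\bigl(2\theta'\beta'+(\theta''-1)\beta\bigr),\label{E1}\\
E_2&=\eps^{-1}\bigl(\eps^2\beta''+2S(\beta+\theta')\bigr)+(\theta''-1)q+F\cos\theta+\eps R_2,\label{E2}
\end{align}
where $R_2=2\eps\theta'\alpha'+\eps(\theta''-1)\alpha-W\beta$.

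Let $\mathcal C$ be the space of continuous real functions on $I$ with the supremum norm; for $\ell=\infty$ we require a finite limit at infinity. We construct $\theta,\beta,\alpha$ from an auxiliary unknown $k=(k_0,k_1,k_2)\in\mathcal C^3$ with $\|k\|_\infty\le\sqrt\eps$. A $k$-dependent element of $\mathcal C$ is called \emph{tame} if its norm and its Lipschitz constant with respect to $k$ are at most $C$. Sums and products of tame functions are tame.

\step{1} We first solve
\begin{equation}\label{theta}
\theta''=1-Fq\cos\theta+k_0,\qquad \theta'|_{\partial I}=0 .
\end{equation}
For $\phi=\theta-\Theta$ this is the equation
\begin{equation}\label{phi}
\phi=\int_IG(\cdot,t)\Bigl[F(q-\sigma)\cos\theta+F\sigma(\cos\theta-\cos\Theta+\phi\sin\Theta)-k_0\Bigr]dt .
\end{equation}
We have $\|q-\sigma\|_1\le2|X-X_0|+C\eps$, and the second term in the bracket is quadratic in $\phi$. By Lemma~\ref{lem:green} the right-hand side is a contraction on a small ball of $\mathcal C$ with fixed radius. The solution satisfies
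\begin{equation}\label{phibound}
\|\phi\|_\infty+\|\phi'\|_\infty\le C(\eps+|X-X_0|+\|k_0\|_\infty),
\end{equation}
and $\theta,\theta',\theta''$ are tame.

\step{2} Next we define $\beta$. Put $g=2\eps^{-1}(\theta'-\theta'(X))+F\cos\theta+k_2$, so that $g/(1+|z|)$ is tame. Let $b$ solve
$$
\eps^2b''+2Sb=-\eps Sg,\qquad b(X)=b'(X)=0 .
$$
In the variable $z$ the homogeneous equation has the solutions $q$ and $zq-1$. They have Wronskian $1$ and bounded $z$-derivatives, and $S(1+|z|)^2$ is integrable. Variation of constants shows that $db/dz=\eps b'$ is $\eps$ times a tame function. So $b'$ is tame and $|b|\le C|y-X|$. Let $\chi$ be the translate by $X_0$ of a fixed smooth cut-off, with $\chi=1$ near $X_0$ and compact support in $(0,\ell)$. We set
$$
\beta=-\theta'(X)+\chi b .
$$
Then $\beta,\beta'$ are tame and $\beta'|_{\partial I}=0$. By \eqref{theta} we have $(\theta''-1)q+F\cos\theta=SF\cos\theta+qk_0$. Hence \eqref{E2} becomes
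\begin{equation}\label{E2new}
E_2=qk_0-Sk_2+\eps R_2+\eps R_3,\qquad R_3:=\chi''b+2\chi'b'+\eps^{-1}(1-\chi)Sg .
\end{equation}
The function $R_3$ vanishes for $|y-X_0|\le c$. Elsewhere $|q|\ge1/2$ and $S(1+|z|)$ is exponentially small in $1/\eps$. Therefore $R_3/q$ is tame.

\step{3} Now we define $\alpha$. Let $h=F\sin\theta-q(\theta'^2+2\beta^2)-k_1$, extended to $\R$ by its boundary values and regarded as a function of $z$. Put
$$
\mu=\frac34\int_\R Sh\,dz,\qquad \alpha_0(z)=-S(z)\int_0^zS(t)^{-2}\int_{-\infty}^tS\,(h-\mu S)\,dr\,dt .
$$
The function $S$ lies in the kernel of $-\partial_z^2+4-6S$, and thus
$$
-\eps^2\alpha_0''+(4-6S)\alpha_0=h-\mu S .
$$
Since $\int S^2dz=4/3$, the inner integral is $O(S(t)\|h\|_\infty)$ on all of $\R$. Hence $\alpha_0$ and $\eps\alpha_0'$ are tame; their limits at infinity exist by l'H\^opital's rule. Let $\alpha_1$ be the bounded solution of
$$
\eps^2\alpha_1''=4\alpha_1\ \text{ in }I,\qquad \alpha_1'=-\alpha_0'-\eps^{-2}q'\ \text{ on }\partial I .
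$$
It is a combination of the functions $\eu^{-2|y-y_0|/\eps}$, $y_0\in\partial I$, with tame coefficients. In particular $\eps^{-1}S\alpha_1$ is tame. With $\alpha=\alpha_0+\alpha_1$, the functions $\alpha$, $\eps\alpha'$, $W$ and $R_2$ are tame, and $w'|_{\partial I}=0$. As $2S-4q^2=6S-4$, equation \eqref{E1} becomes
\begin{equation}\label{E1new}
E_1=\mu S+k_1-\eps R_1
\end{equation}
with the tame function $R_1=2\theta'\beta'+(\theta''-1)\beta+\eps\alpha(2q\alpha+W)-6\eps^{-1}S\alpha_1$.

\step{4} By tameness, the map
$$
k\mapsto\eps\,\bigl(-qR_2-R_3/q,\ R_1,\ R_2\bigr)
$$
is a contraction of the ball $\|k\|_\infty\le\sqrt\eps$ for small $\eps$. Its fixed point satisfies $\|k\|_\infty\le C\eps$. It depends continuously on $X$, since for fixed $\eps$ all the above constructions do. At the fixed point \eqref{E2new} and \eqref{E1new} give $E_2=0$ and $E_1=\mu S$.

\step{5} It remains to choose $X$ such that $\mu=0$. The functions $\theta,\theta',\beta$ are uniformly Lipschitz in $y$. Together with $\int S\,dz=2$ and $\int Sq\,dz=0$ this yields
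$$
\mu=\tfrac32F\sin\theta(X)+O(\eps).
$$
We evaluate \eqref{phi} at $X$. By \eqref{phibound} we have $\|\phi\|_\infty=O(\sqrt\eps)$, so the last two terms in the bracket contribute $O(\eps)$. For the first term we use
\begin{gather*}
G(X,t)\cos\theta(t)=G(X_0,X_0)+O(|t-X_0|+\sqrt\eps),\\
\int_I|q-\sigma|\,(|t-X_0|+\sqrt\eps)\,dt=O(\eps),\qquad \int_I(q-\sigma)\,dt=-2(X-X_0)+O(\eps).
\end{gather*}
Since $\Theta(X)=m(X-X_0)+O(\eps)$, we arrive at $\theta(X)=-\gamma_0(X-X_0)+O(\eps)$ and
$$
\mu=-\tfrac32F\gamma_0(X-X_0)+O(\eps).
$$
By Lemma~\ref{lem:green}, $\mu$ has opposite signs at $X=X_0\pm\sqrt\eps$. So it has a zero, and this zero satisfies $X-X_0=O(\eps)$.

\step{6} For this $X$, even reflection at the points of $\partial I$ extends $w$ to a smooth solution on $\R$, which is $2\ell$-periodic if $\ell<\infty$. By \eqref{phibound},
\begin{equation}\label{bounds}
\|\theta-\Theta\|_\infty+\|\theta'-\Theta'\|_\infty\le C\eps,\qquad |\alpha|+\eps|\alpha'|+|\beta|+|\beta'|+|\theta'|+|\theta''|\le C .
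\end{equation}
From \eqref{ansatz} we get $J=q^2\theta'-\beta S+O(\eps)=\theta'+O(\eps)$, because $S|\beta+\theta'|\le CS|y-X|\le C\eps$. This proves (i) and (ii).

Let $\ell=\infty$. Then $w$ has a limit $w_\infty=\eu^{\iu\theta_*}+O(\eps)$. By the equation $w''$ has a limit too, so $w',w''\to0$ and $\cE(w_\infty)=0$. This identity gives $V_\infty|w_\infty|^2=-F\IT w_\infty<0$. Hence the symmetric matrix
\begin{equation}\label{B}
B_\infty v:=-V_\infty v+4\eps^{-2}(w_\infty\cdot v)w_\infty
\end{equation}
is positive definite. The linearization of $\cE=0$ at $w_\infty$ is $v''=(B_\infty+\cI)v$, and the eigenvalues of $B_\infty+\cI$ have positive real part. So $w_\infty$ is a hyperbolic equilibrium, and $w-w_\infty$ decays exponentially with all its derivatives.
\end{proof}

\section{Proof of bounds for the linearized operator}\label{sec:form}

In this section all function spaces are real vector spaces of $\C$-valued functions. We consider the bilinear forms
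$$
Q_I(u,v)=\int_Iu'\cdot v'-Vu\cdot v+\frac4{\eps^2}(w\cdot u)(w\cdot v)\,dy,\qquad \omega_I(u,v)=\int_I\iu u\cdot v\,dy,
$$
and write $Q_I(v)=Q_I(v,v)$. The same integrals over $\Omega$ are called $Q$ and $\omega$. Since $w$ is even, they are the sums of the forms on $I$ for the functions and for their reflections. From \eqref{ansatz}, \eqref{W} and \eqref{bounds} we obtain on $I$
\begin{equation}\label{wprime}
w'\eu^{-\iu\theta}=\eps^{-1}S+\iu q\theta'+O(\eps),\qquad w\cdot w'=\eps^{-1}qS+O(\eps).
\end{equation}
At a fixed positive distance from $X_0$ the functions $V,w',w''$ are $O(1)$. At the points of $\partial I$ the balance law \eqref{flux} and \eqref{Theta} give
\begin{equation}\label{Jprime}
w''\cdot\iu w=J'=\Theta''+O(\eps).
\end{equation}

Let $R\ge X_0+1$ be a constant to be fixed in Lemma~\ref{lem:negative}. If $\ell\le2R$ we put $\eta=1$. Otherwise we put $\eta(y)=\eta_0(y/R)$, where $\eta_0$ is a fixed smooth cut-off which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. We define the translation mode
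$$
T=\eta w'.
$$
It vanishes on $\partial I$ and satisfies $\|T\|_2\le C\eps^{-1/2}$. Differentiation of $\cE(w)=0$ gives $\cL w'=-\iu w'$. Hence, for $v\in H^1(I)$,
\begin{equation}\label{QT}
Q_I(T,v)=-\omega_I(T,v)-\int_I(\eta''w'+2\eta'w'')\cdot v\,dy+\bigl[\eta\,w''\cdot v\bigr]_0^\ell .
\end{equation}
In particular $0\le Q_I(T)=\int\eta'^2|w'|^2dy\le C_0/R$ with $C_0$ independent of $R$.

\begin{Lemma}\label{lem:negative}
\begin{itemize}
\item[(i)] The form $Q$ is negative definite on a three-dimensional space of functions in $H^1(\Omega)$, which vanish at $\pm\ell$ if $\ell<\infty$.
\item[(ii)] Let $\ell<\infty$ and allow all constants to depend on $\ell$. Then there is a four-dimensional space $\mathcal N\subset H^1(\Omega)$ of functions with $n(\ell)=-n(-\ell)$ on which $Q(n)\le-c|n|^2$. Here $|n|$ is the Euclidean norm with respect to the basis given in the proof.
\end{itemize}
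\end{Lemma}

\begin{proof}
(i) Let $n_0=\eps^{3/2}\iu T$. Since $w\cdot\iu w'=-J=O(1)$, we infer from \eqref{wprime}
$$
Q_I(n_0)=\eps^3Q_I(T)+4\eps\int_I\eta^2\bigl(J^2-(w\cdot w')^2\bigr)dy=-4\int_\R q^2S^2dz+O(\eps)=-\frac{16}{15}+O(\eps).
$$
By \eqref{QT} we have $Q_I(T,n_0)=O(\sqrt\eps)$.

Let $\psi$ be a smooth real function with $\psi(0)=1$ which vanishes for $y\ge X_0/2$. As $w\cdot\iu\psi w=0$, we have $Q_I(\iu\psi w,n_0)=O(\eps^{3/2})$ and, after enlarging $C_0$, $|Q_I(\iu\psi w)|\le C_0$. By \eqref{wprime}--\eqref{QT},
$$
Q_I(T,\iu\psi w)=-J'(0)+O(\eps)\le-2+O(\eps).
$$
For $e_0=T+C_0^{-1}\iu\psi w$ it follows that $Q_I(e_0)\le C_0/R-3/C_0+O(\eps)$. We now fix $R\ge C_0^2$. Then the Gram matrix of $Q_I$ for the pair $e_0,n_0$ is negative definite, uniformly for small $\eps$. Even and odd functions on $\Omega$ are $Q$-orthogonal. Thus the even extensions of $e_0$ and $n_0$ and the odd extension of $n_0$ span the required space.

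(ii) We take $R\ge\ell$ in addition, so that $T=w'$. Let $\tilde\psi$ be smooth and real with $\tilde\psi(\ell)=1$ and $\tilde\psi=0$ on $[0,(X_0+\ell)/2]$. As before, $Q_I(T,\iu\tilde\psi w)=J'(\ell)+O(\eps)=\Theta''(\ell)+O(\eps)$, and $\Theta''(\ell)<0$. For a small fixed $t>0$ the function $e_1=T+t\iu\tilde\psi w$ therefore satisfies $Q_I(e_1)\le-c$ and $Q_I(e_1,n_0)=O(\sqrt\eps)$. We add its odd extension to the three functions from (i).
\end{proof}

For the lower bound we attach to $v\in H^1(I)$ the real functions $v_1,v_2$ defined by
$$
v\eu^{-\iu\theta}=v_1-\eps\beta qv_2+\iu v_2
$$
and the norm given by
$$
\|v\|_*^2=\|v_1'\|_2^2+\eps^{-2}\|v_1\|_2^2+\eps\|v_2'\|_2^2+\|v_2\|_2^2+\|v_2\|_\infty^2 .
$$
Then $\|v\|_2+\|v\|_\infty\le C\|v\|_*$ and
\begin{equation}\label{omega}
\omega_I(u,v)=\int_Iu_1v_2-u_2v_1\,dy,\qquad |\omega_I(u,v)|\le2\eps\|u\|_*\|v\|_* .
\end{equation}
By \eqref{wprime} we have $T_1=\eta(\eps^{-1}S+O(\eps))$ and $T_2=\eta\,O(1)$. We define
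$$
\xi(v)=\frac{v_1(X)}{T_1(X)},\qquad p(v)=\omega_I(T,v),\qquad v^\perp=v-\xi(v)T .
$$
The functionals $\xi$ and $p$ measure the displacement and the momentum of the soliton. Note that $p(v^\perp)=p(v)$.

\begin{Lemma}\label{lem:coercive}
Every $v\in H^1(I)$ satisfies
$$
Q_I(v)\ge c\|v^\perp\|_*^2-C\xi(v)^2-C\eps^{-1}p(v)^2 .
$$
\end{Lemma}

\begin{proof}
By \eqref{QT} we have $Q_I(T)\ge0$ and $|Q_I(T,v^\perp)|\le|p(v)|+C\|v^\perp\|_*$. In view of Young's inequality it suffices to treat the case $v=v^\perp$, that is, $v_1(X)=0$. We normalize $\|v\|_*=1$.

\step{1} We show that $Q_I(v)=Q_+(v_1)+Q_-(v_2)+O(\sqrt\eps)$, where
$$
Q_+(v_1)=\int_Iv_1'^2+\frac{4q^2-2S}{\eps^2}v_1^2\,dy,\qquad Q_-(v_2)=\int_Iv_2'^2-\frac{2S}{\eps^2}v_2^2+F|\sin\Theta|v_2^2\,dy .
$$
With $r=v_1-\eps\beta qv_2$, identity \eqref{W} gives
$$
Q_I(v)=\int_Ir'^2+v_2'^2+2\theta'(rv_2'-r'v_2)+\Bigl(W-\frac{2S}{\eps^2}\Bigr)(r^2+v_2^2)+\frac4{\eps^2}(w\cdot v)^2dy .
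$$
We have $w\cdot v=qv_1+\eps\beta Sv_2+\eps^2\alpha r$ and $\|S\|_1\le2\eps$. Therefore $\|r\|_2\le C\eps$ and
\begin{equation}\label{errors}
\|r'-v_1'\|_2+\eps^{-1}\|\sqrt S\,(r-v_1)\|_2+\eps^{-1}\|w\cdot v-qv_1\|_2\le C\sqrt\eps .
\end{equation}
Since $\theta'|_{\partial I}=0$, the mixed term equals $\int4\theta'rv_2'+2\theta''rv_2\,dy=O(\sqrt\eps)$. Also $\int Wr^2dy=O(\eps^2)$. To treat $\int Wv_2^2dy$ we multiply the equation $E_1=0$, cf.\ \eqref{E1}, by $q$. As $|q-\sigma||\sin\Theta|\le C\eps$, this gives
$$
W=F|\sin\Theta|+\eps^2q\alpha''+O(S+\eps).
$$
An integration by parts and $|\eps^2\alpha'|\le C\eps$ yield
$$
\Bigl|\int_I\eps^2q\alpha''v_2^2\,dy\Bigr|\le C\eps\bigl(\|v_2\|_\infty^2+\|v_2\|_2\|v_2'\|_2\bigr)\le C\sqrt\eps .
$$
This proves the claim.

\step{2} Let $\varphi:\R\to\R$ be bounded with $\varphi'\in L^2(\R)$. Write $\varphi=c_0+c_1q+g$ with constants $c_0,c_1$ and $\int Sg\,dy=\int Sqg\,dy=0$. Then
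\begin{equation}\label{legendre}
\int_\R\varphi'^2-\frac{2S}{\eps^2}\varphi^2\,dy\ge\frac23\int_\R g'^2dy-\frac{4c_0^2}{\eps}.
\end{equation}
Indeed, in the variable $t=q$ the left-hand side is $\eps^{-1}\int_{-1}^1(1-t^2)\varphi_t^2-2\varphi^2\,dt$. The Legendre operator has the eigenvalues $0,2,6,\dots$, and its first two eigenfunctions are $1$ and $t$.

\step{3} We bound $Q_+$. Take the restriction of $v_1$ to one side of $X$, extend it by a constant beyond the end of $I$, and reflect it oddly about $X$. For this function $c_0=0$. So \eqref{legendre}, applied for both sides, gives $Q_+(v_1)\ge4\eps^{-2}\|qv_1\|_2^2$. Clearly also $Q_+(v_1)\ge\|v_1'\|_2^2-2\eps^{-2}\|v_1\|_2^2$. Using $v_1(X)=0$ on the set $|y-X|<\eps/2$, and $|q|\ge c$ elsewhere, we have
$$
\eps^{-2}\|v_1\|_2^2\le\tfrac14\|v_1'\|_2^2+C\eps^{-2}\|qv_1\|_2^2 .
$$
These three inequalities imply $Q_+(v_1)\ge c(\|v_1'\|_2^2+\eps^{-2}\|v_1\|_2^2)$.

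\step{4} We bound $Q_-$. Extend $v_2$ to $\R$ by its boundary values and decompose $v_2=c_0+c_1q+g$ as in Step 2. Then
$$
Q_-(v_2)+\frac{5c_0^2}{\eps}\ge\frac23B^2,\qquad B^2:=\|g'\|_2^2+\int_IF|\sin\Theta|v_2^2\,dy+\frac{c_0^2}{\eps}.
$$
From $\int Sg\,dy=0$ we get $|g(y)|\le C(|y-X|+\eps)^{1/2}B$. On $[0,X_0/2]$ we have $|q|\ge1/2$ and $|\sin\Theta|\ge c$, and hence $|c_1|\le CB$. Consequently $\sqrt\eps\|v_2'\|_2\le CB$, and $|v_2|\le CB$ on $I\cap[0,X_0+1]$. On the remaining part of $I$ the $H^1$-norm of $v_2$ is at most $CB$, by \eqref{Thetabounds}. Altogether
$$
\eps\|v_2'\|_2^2+\|v_2\|_2^2+\|v_2\|_\infty^2\le CB^2 .
$$
Finally, \eqref{omega} and the form of $T_1,T_2$ give $p(v)=\eps^{-1}\int_\R Sv_2\,dy+O(\eps)=2c_0+O(\eps)$. So $c_0^2/\eps\le p(v)^2/\eps+C\eps$. Combining this with Steps 1 and 3 we obtain $Q_I(v)\ge c-C\sqrt\eps-C\eps^{-1}p(v)^2$, as required.
\end{proof}

For $v\in H^1(\Omega)$ we denote by $\xi_\pm(v)$ and $p_\pm(v)$ the values of $\xi$ and $p$ at $v(\pm\,\cdot)|_I$. We let $\|v\|_*^2$ be the sum of the two squared norms. The last lemma of this section is needed only for Theorem~\ref{thm:bloch}.

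\begin{Lemma}\label{lem:floquet}
Let $\ell<\infty$ and let $\eps$ be small depending on $\ell$. Let $\Phi$ be the real $4\times4$ matrix which maps $Z(-\ell)$ to $Z(\ell)$ for $Z=(v,v')$ and solutions $v$ of $(\cL+\iu)v=0$. Then the eigenvalues of $\Phi$ are $1,1,\Lambda,\Lambda^{-1}$ with $|\Lambda|>1$.
\end{Lemma}

\begin{proof}
Constants may depend on $\ell$ in this proof.

\step{1} We claim that every antiperiodic $u\in H^2(\Omega)$ satisfies
\begin{equation}\label{resolvent}
\|u\|_2\le C\eps^{-1}\|(\cL+\iu)u\|_2 .
\end{equation}
Let $\mathcal P$ be the space of antiperiodic $H^1$-functions with $\xi_\pm=p_\pm=0$. It has codimension at most four, and $Q(v)\ge c\|v\|_*^2$ on $\mathcal P$ by Lemma~\ref{lem:coercive}. So $\mathcal P$ is a complement of the space $\mathcal N$ from Lemma~\ref{lem:negative}. For $n\in\mathcal N$ and $v\in\mathcal P$ we have $|\omega(n,v)|\le C\eps|n|\|v\|_*$. Indeed, on each half of $\Omega$ we have $\omega_I(T,v)=0$ and $\|n_0\|_2\le C\eps$, while $\omega_I(\iu\psi w,v)=-\int\psi\,w\cdot v\,dy$ is $O(\eps\|v\|_*)$ by \eqref{errors}; the same holds for $\tilde\psi$. Writing $u=v+n$ we find
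$$
\int_\Omega(\cL+\iu)u\cdot(v-n)\,dy=Q(v)-Q(n)+2\omega(n,v)\ge c(\|v\|_*^2+|n|^2).
$$
Since $\|v\pm n\|_2\le C\eps^{-1/2}(\|v\|_*+|n|)$, this proves \eqref{resolvent}.

\step{2} Let $(\cL+\iu)v=0$ and $(\Phi+1)Z(-\ell)=(j_0,j_1)\in\C^2$. Then $u=v-\frac12(j_0+j_1y)$ is antiperiodic. The potential in $\cL$ is $O(\eps^{-2})$, so \eqref{resolvent} gives $\|v\|_2\le C\eps^{-3}|(j_0,j_1)|$. Using the equation to bound $v''$ we conclude
\begin{equation}\label{mismatch}
\max_{[-\ell,\ell]}|Z|\le C\eps^{-5}|(\Phi+1)Z(-\ell)| .
\end{equation}

\step{3} We exhibit a rapidly growing solution. Let $\ell'=(\ell-X_0)/2$. On $[-\ell,-\ell+\ell']$ we write $v=uw$ and obtain
$$
u''+2\frac{w'}wu'-\frac{\iu F}wu=\Bigl(\frac4{\eps^2}-2V\Bigr)\RT u ,
$$
where $w'/w$, $1/w$ and $V$ are $O(1)$. The vector
$$
Y=\bigl(\RT(u'+2u/\eps),\ \RT(u'-2u/\eps),\ \IT u,\ \IT u'\bigr)
$$
thus solves $Y'=2\eps^{-1}\operatorname{diag}(1,-1,0,0)Y+O(|Y|)$, and $c|Z|\le|Y|\le C\eps^{-1}|Z|$. As long as $\Gamma=2Y_1^2-|Y|^2$ is nonnegative, we have $\Gamma'\ge4\eps^{-1}Y_1^2-C|Y|^2\ge2\eps^{-1}\Gamma$. The solution with $Y(-\ell)=(1,0,0,0)$ therefore satisfies $|Z(-\ell+\ell')|\ge c\eps\,\eu^{\ell'/\eps}|Z(-\ell)|$.

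\step{4} By \eqref{mismatch} all singular values of $\Phi+1$ are at least $c\eps^5$, and by Step 3 the largest is at least $c\eps^6\eu^{\ell'/\eps}$. Hence $|\det(\Phi+1)|\ge c\eps^{21}\eu^{\ell'/\eps}>16$ for small $\eps$. So $\Phi$ has an eigenvalue $\Lambda$ with $|\Lambda|>1$. Since $w$ is even, $\Phi$ is similar to $\Phi^{-1}$, and $\Lambda^{-1}$ is an eigenvalue too. The periodic solution $w'$ gives the eigenvalue $1$. The fourth eigenvalue is $1$ because $\det\Phi=1$.
\end{proof}

\section{Proof of the stability results}\label{sec:stability}

We now work with $\C^2$-valued functions and the complex inner product $(\cdot,\cdot)$ of $L^2(\Omega)$. Real and imaginary parts refer to this complexification, and $\xi_\pm,p_\pm$ are extended $\C$-linearly. The following count is a variant of the Hamiltonian-Krein index theory \cite{KKS}, in the form of a self-adjoint pencil as in \cite{KM}. Index counts were applied to the LLE with anomalous dispersion in \cite{Bengel,BdR26}.

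\begin{Lemma}\label{lem:count}
For small $\eps$ and every $\kappa$, the spectrum of $\cA_\kappa$ in $\{\RT\nu>0\}$ is empty or consists of one real, algebraically simple eigenvalue. If $\ell<\infty$ and $\eps$ is small depending on $\ell$, then it is empty for $\kappa=\pi$.
\end{Lemma}

\begin{proof}
\step{1} The operator $\cA_\kappa$ is a bounded perturbation of the skew-adjoint operator $-\cI\partial_y^2$. So its spectrum lies in a vertical strip which does not depend on $\kappa$. For $\ell<\infty$ the resolvent is compact. For $\ell=\infty$ it is a relatively compact perturbation of $\cI(-\partial_y^2+B_\infty)$, whose spectrum is purely imaginary because the matrix \eqref{B} is positive definite. In both cases the spectrum in $\{\RT\nu>0\}$ consists of isolated eigenvalues of finite multiplicity, by the analytic Fredholm theorem.

\step{2} For $t\in\R$ let $Q_t$ be the Hermitian form of $\cL+\iu t\cI$ on $H^1_\kappa$, that is,
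$$
Q_t(v)=Q(\RT v)+Q(\IT v)+2t\,\omega(\RT v,\IT v).
$$
Let $|t|=\eps^{-3/4}$. We claim that $Q_t$ is positive definite on the subspace of codimension at most two defined by
$$
p_\pm(v)=\iu\sign(t)\sqrt\eps\,\xi_\pm(v).
$$
It suffices to consider one half of $\Omega$. There
$$
\omega_I(\RT v,\IT v)=\omega_I(\RT v^\perp,\IT v^\perp)+\RT\xi\,\IT p-\IT\xi\,\RT p ,
$$
and the last two terms add up to $\sign(t)\sqrt\eps|\xi|^2$. Moreover $\eps^{-1}|p|^2=|\xi|^2$. By Lemma~\ref{lem:coercive} and \eqref{omega} the contribution of this half to $Q_t(v)$ is at least
$$
(c-C\eps^{1/4})\bigl(\|\RT v^\perp\|_*^2+\|\IT v^\perp\|_*^2\bigr)+(2\eps^{-1/4}-C)|\xi|^2 .
$$
This proves the claim. Hence any subspace on which $Q_t\le0$ has dimension at most two.

\step{3} Let $M$ be a finite sum of generalized eigenspaces of $\cA_\kappa$ for eigenvalues with positive real part, and let $j=\dim M$. For $u,v\in M$ the product $(\cI\eu^{s\cA}u,\eu^{s\cA}v)$ is independent of $s$, since $\cL$ is symmetric. It tends to zero as $s\to-\infty$. Therefore $M$ is contained in
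$$
M^\circ=\{v\in H^1_\kappa:(\cI u,v)=0\text{ for all }u\in M\},
$$
which has codimension $j$. Since $(\cL+\iu t\cI)u=\cI(\iu t-\cA)u$, we have $Q_t(u,v)=0$ for $u\in M$, $v\in M^\circ$ and all real $t$.

Let $|t|=\eps^{-3/4}$. If $Q_t$ is negative definite on a subspace $M'\subset M^\circ$, then $M'\cap M=\{0\}$ and $Q_t\le0$ on $M'\oplus M$. So $\dim M'\le2-j$ by Step 2. For maximal $M'$, the form $Q_t$ is nonnegative on the $Q_t$-orthogonal complement of $M'$ in $M^\circ$. As $2Q_0=Q_t+Q_{-t}$, it follows that $Q_0\ge0$ on a subspace of $H^1_\kappa$ of codimension at most
$$
j+2(2-j)=4-j .
$$
By Lemma~\ref{lem:negative}(i), $Q_0$ has three negative directions in $H^1_\kappa$, and so $j\le1$. For $\kappa=\pi$, Lemma~\ref{lem:negative}(ii) provides four negative directions, and so $j=0$.

Finally, $v\mapsto\overline{v(-\,\cdot)}$ preserves $H^2_\kappa$ and maps an eigenfunction for $\nu$ to one for $\bar\nu$. A unique eigenvalue in the right half-plane is therefore real.
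\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
From $\cL w'=-\cI w'$ we get $\cA_0w'=w'$. By Lemma~\ref{lem:count} the eigenvalue $1$ is algebraically simple and is the only point of the spectrum in the right half-plane. Since $\cI\cA_0^*\cI^{-1}=-\cA_0$, the spectrum is symmetric about the imaginary axis. This gives the spectral assertion. Nonlinear stability follows from Proposition~\ref{prop:nonlinear} in the appendix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bloch}]
Let $\eps$ be so small that Lemma~\ref{lem:floquet} and both parts of Lemma~\ref{lem:count} apply, and keep it fixed. By reflection it suffices to consider $\kappa\in(0,\pi]$. Let $\Phi(\nu)$ be the monodromy matrix of $(\cL+\nu\cI)v=0$. The eigenvalues of $\cA_\kappa$ are the zeros of the entire function
$$
D(\cdot,\kappa)=\det\bigl(\Phi(\cdot)-\eu^{\iu\kappa}\bigr).
$$
Lemma~\ref{lem:floquet} yields, for some $\delta_1>0$,
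\begin{equation}\label{evans}
|D(1,\kappa)|=|1-\eu^{\iu\kappa}|^2\,|\Lambda-\eu^{\iu\kappa}|\,|\Lambda^{-1}-\eu^{\iu\kappa}|\ge\delta_1\kappa^2 .
\end{equation}

Let $\mathcal K$ be the set of $\kappa\in(0,\pi]$ for which $\cA_\kappa$ has an eigenvalue with $\RT\nu\ge1$. Such an eigenvalue is real by Lemma~\ref{lem:count}, it is bounded uniformly in $\kappa$, and it differs from $1$ by \eqref{evans}. Hence $\mathcal K$ is closed in $(0,\pi]$ by the continuity of $D$, and open by Hurwitz's theorem. Since $\pi\notin\mathcal K$, the set $\mathcal K$ is empty.

Thus an eigenvalue $\nu$ of $\cA_\kappa$ with positive real part lies in $(0,1)$. The function $D$ is Lipschitz in $\nu\in[0,1]$, uniformly in $\kappa$. So \eqref{evans} implies $1-\nu\ge\delta\kappa^2$ with some $\delta\in(0,\pi^{-2}]$. The rest of the spectrum of $\cA_\kappa-1$ has real part at most $-1$. This proves the first assertion.

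On $\R/2N\ell\Z$ the operator $\cA$ is the direct sum of the $N$ operators $\cA_\kappa$ with $\kappa\in(-\pi,\pi]$ and $\eu^{\iu N\kappa}=1$. Hence $0$ is a simple eigenvalue of $\cA-1$, the remaining spectrum has real part at most $-\delta\pi^2/N^2$, and Proposition~\ref{prop:nonlinear} applies.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:ring} and \ref{cor:efficiency}]
The first part of Corollary~\ref{cor:ring} is Theorem~\ref{thm:bloch} with $\ell=\ell_0=\pi/(N\sqrt{|d|})$. The second part is Theorem~\ref{thm:stability} with $\ell_0=\pi/\sqrt{d_0}$.

Integrating the balance law \eqref{flux} we find $\sum_k|\hat u_k|^2=f\RT\hat u_0$ for every stationary solution. Therefore $\sum_{k\ne0}|\hat u_k|^2=f\RT\hat u_0-|\hat u_0|^2\le f^2/4$. Now let $u$ be the solution from Corollary~\ref{cor:ring}, with $N$ fixed. Integration of \eqref{Theta} shows that $\sigma\cos\Theta$ has mean $1/F$ on $I$. Let $s_N$ be the mean of $|\sin\Theta|$, so that $s_N\le(1+F)\ell^2$. As $\zeta\to\infty$, Theorem~\ref{thm:existence} gives $\zeta^{-1/2}\hat u_0\to F^{-1}+\iu s_N$ and $\zeta^{-1}\sum_k|\hat u_k|^2\to1$. Hence
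$$
\PCE(u)\to F^{-2}\bigl(1-F^{-2}-s_N^2\bigr).
$$
For $F=\sqrt2$ the limit is $\frac14-\frac12s_N^2$, and $s_N\to0$ as $N\to\infty$.
\end{proof}

\section*{Appendix}

That spectral stability implies nonlinear stability for the LLE was shown by means of the Gearhart-Pr\"uss theorem in \cite{SS} for periodic waves and in \cite{Bengel} for bright solitons. We give a short proof which covers both of our settings. Here constants may depend on all parameters.

\begin{Proposition}\label{prop:nonlinear}
Let $\mathcal D=\R$ if $\ell=\infty$, and $\mathcal D=\R/2N\ell\Z$ otherwise. Let $0<\gamma<\gamma'<1$. Suppose that the spectrum of $\cA-1$ on $L^2(\mathcal D)$ meets $\{\RT\lambda\ge-\gamma'\}$ only in the algebraically simple eigenvalue $0$. Then $w$ is asymptotically stable on $\mathcal D$ with rate $\gamma$.
\end{Proposition}

\begin{proof}
The operator $\cA$ generates a $C_0$-group on $H^1(\mathcal D)$. By elliptic regularity its resolvent set there contains the one on $L^2(\mathcal D)$. Let $(\cA-\nu)v=g\in H^1$ with $\RT\nu\ge1-\gamma'$, and let $Q$ now be the Hermitian form of $\cL$ on $\mathcal D$. The number $Q(\cA v,v)=(\cI\cL v,\cL v)$ is purely imaginary. Hence $(1-\gamma')|Q(v)|\le C\|g\|_{H^1}\|v\|_{H^1}$. Moreover,
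$$
\|v\|_{H^1}^2\le Q(v)+C\|v\|_{H^1}\|v\|_{H^{-1}},\qquad |\nu|\,\|v\|_{H^{-1}}\le C\bigl(\|v\|_{H^1}+\|g\|_{H^1}\bigr).
$$
It follows that $\|v\|_{H^1}\le C\|g\|_{H^1}$ for large $|\nu|$. Let $\Pi$ be the spectral projection onto the span of $w'$. On $\ker\Pi$ the resolvent of $\cA-1$ is thus bounded in $\{\RT\lambda\ge-\gamma'\}$. By the Gearhart-Pr\"uss theorem \cite{Pruss}, a $C_0$-semigroup on a Hilbert space is exponentially stable if the resolvent of its generator exists and is bounded on the closed right half-plane. Therefore
$$
\|\eu^{\tau(\cA-1)}(1-\Pi)\|_{H^1\to H^1}\le C\eu^{-\gamma'\tau}\qquad(\tau\ge0).
$$

Since $H^1$ is an algebra, \eqref{PDE} is locally well-posed in $w+H^1$. Near $w$ we write $U=w(\cdot-s)+v$ with $s\in\R$ and $\Pi v=0$, by the implicit function theorem. Then
$$
v_\tau-\dot s\,w'(\cdot-s)=(\cA-1)v+\mathcal R,\qquad \|\mathcal R\|_{H^1}\le C(|s|+\|v\|_{H^1})\|v\|_{H^1}.
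$$
Applying $\Pi$ gives $|\dot s|\le C\|\mathcal R\|_{H^1}$. Let $\varrho(\tau)=\sup_{t\le\tau}\bigl(|s(t)|+\eu^{\gamma t}\|v(t)\|_{H^1}\bigr)$. Applying $1-\Pi$ and Duhamel's formula, we get $\varrho\le C\|v_0\|_{H^1}+C\varrho^2$ as long as $\varrho$ is small. By continuity, for small $v_0$ the solution is global and $\varrho\le2C\|v_0\|_{H^1}$. Then $|\dot s|\le C\eu^{-\gamma\tau}\|v_0\|_{H^1}^2$, so $s$ converges at rate $\gamma$ to a limit $s_\infty$. This is the assertion.
\end{proof}

\end{document}
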